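\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dirac}{/\!\!\!\nabla}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{The Reeh-Schlieder Property on Stationary Spacetimes
by Harmonic Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Strohmaier's theorem that ground- and KMS-states of
linear quantum fields on a stationary spacetime (quasifree and continuous
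in the bosonic case) have the Reeh-Schlieder property. Averaging along the
Killing flow against the Poisson kernel turns the field equation into a real
elliptic equation in one more dimension. This one integral replaces the theory
of nuclear spaces and generalized eigenvectors, and it treats fermions and
bosons together.
\end{abstract}

{\small\noindent{\bf Mathematics Subject Classification (2020):}
81T05, 81T20, 35B60}

\section{Introduction}

In Minkowski spacetime the fields in an arbitrarily small open region generate
a dense subspace when applied to the vacuum (\cite{RS}) or to a thermal state
(\cite{Jaekel}). On curved spacetimes this Reeh-Schlieder property was obtained
for the scalar field in the ultrastatic case in \cite{Verch}, and for the Dirac
field in the static case in \cite{Static}. Strohmaier then proved it in
\cite{Stroh} for ground- and KMS-states of general linear fields on any
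connected stationary spacetime.

The core of that proof is a density theorem, an analog of the timelike tube
theorem (\cite{Borchers}): the time translates of the test sections in one
small region span a dense subspace of the classical phase space. To prove it,
\cite{Stroh} builds a Gelfand triple from a nuclear quotient of the space of
test sections, checks that the generator of time translations is essentially
selfadjoint on it, and applies the Gelfand-Maurin theorem. In specially
adapted charts and frames each generalized eigenvector solves an elliptic
equation, to which Aronszajn's unique continuation theorem (\cite{Aron})
applies. We know of no other proof in this generality. For the scalar field a
sharper tube theorem was derived in \cite{Local} from the deeper uniqueness
theorem of Tataru (\cite{Tataru}) and its extension by H\"ormander. The
results of \cite{SVW,SW} require an analytic spacetime, and the deformation
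argument of \cite{Sanders} takes the stationary case as its starting point.

We prove the density theorem without any spectral decomposition. Let $\xi$ be
the Killing field and $P$ the wave operator. The Poisson integral along the
flow of a solution that is bounded in time depends on a new variable $s>0$. It
still solves the wave equation, and it is harmonic in $s$ and the flow
parameter. It therefore solves an equation with the same principal part as
\[
  \frac{2}{g(\xi,\xi)}\,(\partial_s^2+\xi^2)-P ,
\]
and this is the principal part of the Laplacian of a Riemannian metric on
$M\times(0,\infty)$. One application of elliptic unique continuation finishes
the argument. Nuclearity, Gelfand triples, essential selfadjointness,
generalized eigenvectors and adapted charts all disappear. Since the argument
works in any real normed space, the bosonic case also needs no completion or
complexification, and we do not use one particle structures or Fock space.
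The elliptic uniqueness theorem is the ingredient we share with \cite{Stroh},
where it is quoted. We need only its weak form, and prove it in the appendix
so that no part of the work is left to a citation.

The method has close precedents. Making an evolution equation elliptic by means
of a complex time variable goes back to Masuda (\cite{Masuda}), and integral
transforms in time serve the same purpose in control theory
(\cite{Robbiano}). B\"ar and Strohmaier (\cite{BS}) extend vectors in
semibounded spectral subspaces of a Dirac operator to a half cylinder, which
applies to ultrastatic spacetimes. Pach\'on (\cite{Pachon}) uses a Poisson
extension for Schr\"odinger operators, and points out that it makes
eigenfunction expansions unnecessary there. The Wick rotation in \cite{Static}
relies on the metric being static, since mixed terms
$g^{0\alpha}\partial_0\partial_\alpha$ would become imaginary. The observation
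made here is that the Poisson integral along the Killing flow gives a real
elliptic principal part for every stationary metric, with no condition on the
spectrum. The reduction of density to a statement about a single linear
functional appears in \cite{Local}. The step from density to cyclicity is the
classical one of \cite{RS}, in essentially the form used in \cite{Stroh}.

\section{Classical linear field theories}

Throughout, $(M,g,h_t)$ is a connected stationary Lorentzian manifold of
dimension $n\ge2$ and signature $(+,-,\ldots,-)$. Thus $h_t$ is a smooth one
parameter group of isometries whose generator $\xi$ satisfies $g(\xi,\xi)>0$.
No causality condition is imposed. Let $E$ be a smooth vector bundle over $M$
to which $h_t$ lifts as a smooth, fibrewise linear flow. We write
$\Gamma_0(E)$ for the compactly supported smooth sections, with the usual test
function topology, and $\Gamma_0(E,\cO)$ for those with support in $\cO$. The
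flow acts on sections by $(h_tf)(x)=h_t(f(h_{-t}x))$. A second order
differential operator on $E$ with smooth coefficients has \emph{metric
principal part} if its second order terms are
$\mathbf{1}\cdot g^{ik}\partial_i\partial_k$.

\begin{definition}
A linear fermionic field theory consists of a complex bundle $E$ as above, a
complex Hilbert space $\cH$ with a conjugation $\cK$, a weakly continuous
linear map $\eta:\Gamma_0(E)\to\cH$ with dense range, and a group of unitaries
$\rho_t$ commuting with $\cK$ such that $\eta\circ h_t=\rho_t\circ\eta$.
\end{definition}

\begin{definition}
A linear bosonic field theory consists of a real bundle $E$ as above, a real
symplectic space $(\cW,\sigma)$, a linear surjection
$\eta:\Gamma_0(E)\to\cW$, and a group of linear symplectic maps $\rho_t$ such
that $\eta\circ h_t=\rho_t\circ\eta$.
\end{definition}

\noindent
The definitions in \cite{Stroh} contain further axioms, such as causality and
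covariance under other isometries. We have omitted them because they will not
be used.

\section{Canonical quantization}

In the fermionic case the field algebra $\cF$ is the unital $C^*$-algebra
generated by elements $B(v)$, linear in $v\in\cH$, with
\[
  B(v)^*=B(\cK v),\qquad B(v)B(v')+B(v')B(v)=\langle\cK v,v'\rangle .
\]
In the bosonic case it is the $C^*$-algebra generated by unitaries $W(v)$,
$v\in\cW$, with
\[
  W(v)^*=W(-v),\qquad W(v)W(v')=e^{-i\sigma(v,v')/2}\,W(v+v').
\]
In both cases the generators with $v\in\eta(\Gamma_0(E,\cO))$ generate a unital
$C^*$-subalgebra $\cF(\cO)$, and the substitution $v\mapsto\rho_tv$ defines the
time translations $\tau_t$ of $\cF$. A state $\omega$ of the bosonic algebra is
\emph{quasifree} if $\omega(W(v))=e^{-\mu(v,v)/2}$ for a scalar product $\mu$
on $\cW$ with
\begin{equation}\label{dom}
  |\sigma(v,v')|^2\le4\,\mu(v,v)\,\mu(v',v').
\end{equation}
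It is \emph{continuous} if in addition $\mu(\eta(\cdot),\eta(\cdot))$ is
continuous on $\Gamma_0(E)\times\Gamma_0(E)$.

Let $\omega$ be a $\tau_t$-invariant state, quasifree and continuous in the
bosonic case, with GNS-triple $(\pi_\omega,\cH_\omega,\Omega)$. To treat both
cases at once we define a real normed space $X$ and operators $\Phi(v)$,
$v\in X$, by
\[
\begin{array}{llll}
  X=\cH, & \|v\|^2=\langle v,v\rangle, & \Phi(v)=\pi_\omega(B(v))
     & \text{(fermions)},\\[2pt]
  X=\cW, & \|v\|^2=\mu(v,v), & \Phi(v)=\pi_\omega(W(v))
     & \text{(bosons)}.
\end{array}
\]

\begin{lem}\label{cont}
The map $\eta:\Gamma_0(E)\to X$ is continuous, and
$\|\eta(h_tf)\|=\|\eta(f)\|$. The map $v\mapsto\Phi(v)$ is continuous from $X$
to the weak operator topology.
\end{lem}

\begin{proof}
For fermions, weak continuity and the closed graph theorem make $\eta$
continuous on each Fr\'echet space of sections supported in a fixed compact
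set, hence on $\Gamma_0(E)$. The maps $\rho_t$ are unitary, and
$B(v)^*B(v)+B(v)B(v)^*=\|v\|^2$ gives $\|\Phi(v)\|\le\|v\|$.

For bosons, $\eta$ is continuous because $\omega$ is, and $\rho_t$ preserves
$\mu$ because $\omega$ is invariant. The matrix element
\[
  \langle\Phi(u)\Omega,\Phi(v)\Phi(u')\Omega\rangle
  =\exp\tfrac12\big(i\sigma(u,v)-i\sigma(v-u,u')-\|v-u+u'\|^2\big)
\]
is continuous in $v$ by (\ref{dom}). This suffices, since the vectors
$\Phi(u)\Omega$ are total and $\|\Phi(v)\|=1$.
\end{proof}

\section{The Reeh-Schlieder property}

\subsection{An elliptic operator on the half cylinder}

From now on a complex bundle is regarded as a real one. We say that a second
order operator with smooth coefficients has \emph{Riemannian principal part} if
its second order terms are $\mathbf{1}\cdot\gamma^{ik}\partial_i\partial_k$ for
some Riemannian metric $\gamma$. The following weak form of Aronszajn's theorem
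is proved in the appendix.

\begin{pro}\label{ucp}
Let $Q$ be an operator with Riemannian principal part on a real vector bundle
over a connected manifold $Y$. Let $w$ be a distribution such that
$w(Q\varphi)=0$ for all test sections $\varphi$. If $w$ vanishes on a nonvoid
open set, then $w=0$.
\end{pro}

Put $Lf=\frac{d}{dt}h_tf|_{t=0}$. This is a first order differential operator
on $E$ with principal part $-\mathbf{1}\cdot\xi$, and
$\frac{d}{dt}h_tf=h_tLf$. Pull $E$ back to $Y=M\times(0,\infty)$ and call the
last coordinate $s$.

\begin{lem}\label{ell}
If $P$ has metric principal part and $c=2/g(\xi,\xi)$, then the operator
\[
  Q\varphi=(\partial_s^2+L^2)(c\varphi)-P\varphi
\]
on $Y$ has Riemannian principal part.
\end{lem}

\begin{proof}
At a point of $M$ take an orthonormal basis $e_0,\ldots,e_{n-1}$ with $e_0$
parallel to $\xi$. Then $c\,\xi\otimes\xi=2e_0\otimes e_0$, so the second order
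terms of $Q$ are given by the positive definite form
\[
  c\,k_s^2+2k_0^2-(k_0^2-k_1^2-\dots-k_{n-1}^2)
  =c\,k_s^2+k_0^2+\dots+k_{n-1}^2 . \qedhere
\]
\end{proof}

\subsection{A density theorem}

\begin{theorem}\label{dense}
Let $X$ be a real normed space and $\eta:\Gamma_0(E)\to X$ a continuous linear
map with dense range such that $\|\eta(h_tf)\|=\|\eta(f)\|$ for all $t$ and
$f$. Suppose that $\eta\circ P=0$ for an operator $P$ with metric principal
part. Then for every nonvoid open $\cO\subset M$ the finite sums of vectors
$\eta(h_tf)$, with $t\in\R$ and $f\in\Gamma_0(E,\cO)$, are dense in $X$.
\end{theorem}

\begin{proof}
These sums form a subspace. By the Hahn-Banach theorem it suffices to show that
a continuous linear functional $\ell$ which annihilates it is zero. For a test
section $\varphi$ on $Y$ write $\varphi_s=\varphi(\cdot,s)$ and put
\[
  F_\varphi(t,s)=\ell\big(\eta(h_t\varphi_s)\big),\qquad
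  w(\varphi)=\int_0^\infty\!\!\int_\R
     \frac{s}{t^2+s^2}\,F_\varphi(t,s)\,dt\,ds .
\]
By hypothesis
\begin{equation}\label{bound}
  |F_\varphi(t,s)|\le\|\ell\|\,\|\eta(\varphi_s)\| .
\end{equation}
As $\eta$ is continuous and the kernel has integral $\pi$ in $t$, it follows
that $w$ is a distribution on $Y$. By the choice of $\ell$ it vanishes on
$\cO\times(0,\infty)$. Moreover (\ref{bound}) gives $F_{P\varphi}=0$, so that
$w(P\varphi)=0$.

Differentiating under the distribution $\ell\circ\eta$ we find
$\partial_tF_\varphi=F_{L\varphi}$ and
$\partial_sF_\varphi=F_{\partial_s\varphi}$. Since $s/(t^2+s^2)$ is harmonic,
integration by parts gives
\[
  w\big((\partial_s^2+L^2)\varphi\big)
  =\int_0^\infty\!\!\int_\R\frac{s}{t^2+s^2}\,
     (\partial_s^2+\partial_t^2)F_\varphi\,dt\,ds=0 .
\]
There are no boundary terms: $F_\varphi$ vanishes for $s$ outside a compact
subinterval of $(0,\infty)$, it is bounded together with its derivatives by
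(\ref{bound}), and the kernel and its derivatives are $O(t^{-2})$ as
$|t|\to\infty$, uniformly on that interval.

Both equations hold for all test sections, so $w(Q\varphi)=0$ for all
$\varphi$. Lemma \ref{ell} and proposition \ref{ucp} now give $w=0$. Taking
$\varphi_s=\chi(s)f$ with arbitrary $\chi\in C_0^\infty(0,\infty)$ and
$f\in\Gamma_0(E)$, and rescaling $t$, we get
\[
  \int_\R\frac{\ell(\eta(h_{st}f))}{1+t^2}\,dt=0\qquad\text{for all }s>0 .
\]
Letting $s\to0$ yields $\ell(\eta(f))=0$ by dominated convergence. Since $\eta$
has dense range, $\ell=0$.
\end{proof}

\subsection{Ground- and KMS-states}

\begin{definition}
Let $\omega$ be a $\tau_t$-invariant state for which the unitary group
$U(t)\pi_\omega(a)\Omega=\pi_\omega(\tau_ta)\Omega$ is strongly continuous, and
write $U(t)=e^{itH}$. We call $\omega$ a ground-state if $H\ge0$. We call it a
KMS-state at inverse temperature $\beta>0$ if for all $a,b\in\cF$ there is a
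bounded continuous function $F$ on the strip $0\le\operatorname{Im}z\le\beta$,
holomorphic in the interior, with $F(t)=\omega(b\,\tau_t(a))$ and
$F(t+i\beta)=\omega(\tau_t(a)\,b)$.
\end{definition}

\noindent
In \cite{Stroh} these conditions are imposed on the normal extension of
$\omega$ to $\pi_\omega(\cF)''$, which implies the above. The following is
therefore the main theorem of that paper in its full generality.

\begin{theorem}\label{main}
Consider a linear fermionic or bosonic field theory on a connected stationary
Lorentzian manifold, such that $\eta\circ P=0$ for an operator $P$ with metric
principal part. Let $\omega$ be a ground- or KMS-state for $\tau_t$, quasifree
and continuous in the bosonic case. Then $\omega$ has the Reeh-Schlieder
property: $\Omega$ is cyclic for $\pi_\omega(\cF(\cO))''$ whenever
$\cO\subset M$ is nonvoid, open and relatively compact.
\end{theorem}

\noindent
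Let $\cB\subset\cF(\cO)$ be the unital algebra of polynomials in the generators
$B(\eta(f))$, respectively $W(\eta(f))$, with $f\in\Gamma_0(E,\cO)$. Put
$\cE=\overline{\pi_\omega(\cB)\Omega}$. We have to show that $\cE=\cH_\omega$,
and begin with the usual analyticity argument.

\begin{lem}\label{inv}
$U(t)\cE\subset\cE$ for all $t\in\R$.
\end{lem}

\begin{proof}
Let $a\in\cB$ and $x=\pi_\omega(a)\Omega$, and let $\nu$ be the spectral
measure of $H$ in the vector $x$. We first recall why
$\int e^{-\beta\lambda}d\nu(\lambda)<\infty$. For a ground-state this holds
with any $\beta>0$. For a KMS-state take the function $F$ with
$F(t)=\omega(a^*\tau_t(a))=\int e^{it\lambda}d\nu$, and let
$k_\epsilon(z)=(4\pi\epsilon)^{-1/2}e^{-z^2/4\epsilon}$. Fubini's theorem and a
shift of contour give
\[
  \int e^{-\beta\lambda-\epsilon\lambda^2}d\nu
  =\int_\R k_\epsilon(t-i\beta)F(t)\,dt
  =\int_\R k_\epsilon(t)F(t+i\beta)\,dt\le\sup|F| ,
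\]
and we let $\epsilon\to0$.

Hence for $y\in\cE^\perp$ the function $\langle y,e^{izH}x\rangle$ is
continuous on $0\le\operatorname{Im}z\le\beta/2$ and holomorphic in the
interior. The element $a$ involves finitely many sections with compact support
in $\cO$, so $\tau_t(a)\in\cB$ for small real $t$, and the function vanishes
for these $t$. By the Schwarz reflection principle it vanishes identically.
Thus $U(t)x\in\cE$ for all $t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $V=\{v\in X:\Phi(v)\cE\subset\cE\}$. This set is closed by lemma
\ref{cont}. It is stable under addition, because $\Phi(v+v')$ is either
$\Phi(v)+\Phi(v')$ or a multiple of $\Phi(v)\Phi(v')$. For
$f\in\Gamma_0(E,\cO)$ it contains $\eta(f)$, and by lemma \ref{inv} also
$\eta(h_tf)$, since
\[
  \Phi(\eta(h_tf))=U(t)\,\Phi(\eta(f))\,U(-t).
\]
By lemma \ref{cont} theorem \ref{dense} applies, so $V=X$. The set $\Phi(X)$ is
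closed under adjoints and generates $\pi_\omega(\cF)$. Therefore $\cE$ is
invariant under $\pi_\omega(\cF)$, and as it contains $\Omega$ it equals
$\cH_\omega$.
\end{proof}

\section{Examples}

Let $M$ in addition be four-dimensional, oriented and globally hyperbolic. For
the standard free fields, constructed in section 5 of \cite{Stroh}, $\eta$ is a
quotient map that annihilates the range of the operator in the field equation.
Hence $\eta\circ P=0$ for the following operators with metric principal part:
\[
\begin{array}{ll}
  \square_g+m^2 & \text{(scalar field)},\\[2pt]
  (\delta d+m^2)(1+m^{-2}d\delta)=\delta d+d\delta+m^2
     & \text{(Proca field)},\\[2pt]
  (-i\dirac+m)(i\dirac+m)=\dirac^2+m^2 & \text{(Dirac field)}.
\end{array}
\]
In the last case one takes the Dirac conjugate operator on the cospinor summand
of $E$. We recover the application given in \cite{Stroh}.

\begin{cor}
On such a spacetime the Reeh-Schlieder property holds for every ground- or
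KMS-state of the Dirac field with $m\ge0$, and for every continuous quasifree
ground- or KMS-state of the real or complex scalar field with $m\ge0$ and of
the Proca field with $m>0$.
\end{cor}

\appendix
\section{Elliptic unique continuation}

We prove proposition \ref{ucp} by the standard method of Carleman estimates
with a convexified weight (see e.g.\ \cite{LL}); nothing here is new. We use
elliptic regularity: distributional solutions of a homogeneous elliptic system
with smooth coefficients are smooth (\cite{LM}, chapter III).

\medskip\noindent
{\bf The weight.} Suppose $w\ne0$. Since $Y$ is connected, $\supp w$ has a
boundary point. Choose a chart onto $\R^d$ around it and trivialize the bundle
there. Below, $\Delta$, $\nabla$, norms and integrals refer to the metric
$\gamma$, and the subscript $e$ to the Euclidean metric. The transpose of $Q$
has the same principal part as $Q$. So $w$ is a smooth $\R^N$-valued function,
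and on each compact set
\begin{equation}\label{ineq}
  |\Delta w|^2\le C\,(|w|^2+|\nabla w|^2).
\end{equation}
Pick $q\in\R^d\setminus\supp w$ and move the origin to a point of $\supp w$ at
minimal Euclidean distance from $q$. On $\supp w$ we have
$|x-q|_e\ge|q|_e$, hence
\[
  \psi(x):=\langle q,x\rangle_e-|x|_e^2\le-\tfrac12|x|_e^2 .
\]
For $\kappa>0$ put $\phi=(e^{\kappa\psi}-1)/\kappa$. Then $\phi(0)=0$, and
$\phi<0$ on $\supp w\setminus\{0\}$. At the origin $d\phi=d\psi\ne0$ and
$\nabla^2\phi=\nabla^2\psi+\kappa\,d\psi\otimes d\psi$. Fix $b$ with
$2\nabla^2\psi+b\gamma>0$ at the origin, and then take $\kappa$ so large that
\begin{equation}\label{pos}
  A:=2\nabla^2\phi+b\gamma>0,\qquad
  \alpha:=2\nabla^2\phi(\nabla\phi,\nabla\phi)-b|\nabla\phi|^2>0
\end{equation}
at the origin, and hence on a closed ball $K$ around it.

\medskip\noindent
{\bf The estimate.} For a smooth real function $u$ supported in $K$ and $r>0$
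put $v=e^{r\phi}u$ and
\[
  Sv=\Delta v+r^2|\nabla\phi|^2v,\qquad
  Tv=-2\nabla\phi\cdot\nabla v-(\Delta\phi+b)v ,
\]
so that $Sv+rTv=e^{r\phi}\Delta u-rbv$. Integration by parts gives
\[
  \int\Delta v\;Tv=\int\Big(A(\nabla v,\nabla v)
      -\tfrac12(\Delta^2\phi)\,v^2\Big),\qquad
  \int|\nabla\phi|^2v\;Tv=\int\alpha\,v^2 ,
\]
where the first identity uses
$2\nabla v\cdot\nabla(\nabla\phi\cdot\nabla v)
=2\nabla^2\phi(\nabla v,\nabla v)+\nabla\phi\cdot\nabla|\nabla v|^2$.
By (\ref{pos}) there is an $\epsilon>0$ such that for all large $r$ and all $u$
\begin{align*}
  \epsilon r\int\big(|\nabla v|^2+r^2v^2\big)
  &\le4r\int Sv\;Tv\le\int(Sv+rTv)^2\\
  &\le2\int e^{2r\phi}|\Delta u|^2+2r^2b^2\int v^2 .
\end{align*}
For large $r$ the left side absorbs the last term. Since
$e^{r\phi}\nabla u=\nabla v-rv\nabla\phi$, we obtain
\begin{equation}\label{carl}
  r\int e^{2r\phi}\big(|u|^2+|\nabla u|^2\big)
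  \le C'\int e^{2r\phi}|\Delta u|^2
\end{equation}
with $C'$ independent of $r$ and $u$. Summing over components extends this to
$\R^N$-valued $u$.

\medskip\noindent
{\bf Conclusion.} Take $u=\chi w$, where $\chi$ is smooth, supported in $K$ and
equal to $1$ on an open neighbourhood $Z$ of the origin. On the compact set
$\supp u\setminus Z$ we have $\phi\le-\delta$ for some $\delta>0$, so this set
contributes $O(e^{-2r\delta})$ to the right side of (\ref{carl}). By
(\ref{ineq}) the contribution of $Z$ is absorbed by the left side for large
$r$. Hence $\int e^{2r(\phi+\delta)}|u|^2$ stays bounded as $r\to\infty$, and
$u=0$ wherever $\phi>-\delta$. So $w$ vanishes near the origin, which
contradicts $0\in\supp w$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Aron} N.~Aronszajn, A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order,
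J. Math. Pures Appl. {\bf 36} (1957), 235--249.

\bibitem{BS} C.~B\"ar and A.~Strohmaier, Semi-bounded restrictions of Dirac
type operators and the unique continuation property, arXiv:math-ph/0004002.

\bibitem{Borchers} H.-J.~Borchers, \"Uber die Vollst\"andigkeit
lorentzinvarianter Felder in einer zeitartigen R\"ohre, Nuovo Cimento {\bf 19}
(1961), 787--793.

\bibitem{Jaekel} C.~D.~J\"akel, The Reeh-Schlieder property for thermal field
theories, arXiv:hep-th/9904049.

\bibitem{LL} C.~Laurent and M.~L\'eautaud, Lectures on unique continuation for
waves, arXiv:2307.02155.

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin Geometry},
Princeton University Press, 1989.

\bibitem{Masuda} K.~Masuda, A unique continuation theorem for solutions of the
Schr\"odinger equations, Proc. Japan Acad. {\bf 43} (1967), 361--364; A unique
continuation theorem for solutions of wave equations with variable
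coefficients, J. Math. Anal. Appl. {\bf 21} (1968), 369--376; Anti-locality of
the one-half power of elliptic differential operators, Publ. RIMS {\bf 8}
(1972), 207--210.

\bibitem{Pachon} L.~A.~Pach\'on, Algebraic quantum kinematics: Galilean
covariance with positive energy confines unequal-time commutation to null sets,
arXiv:2604.26267, lemma A7; see also arXiv:2604.26271.

\bibitem{RS} H.~Reeh and S.~Schlieder, Bemerkungen zur Unit\"ar\"aquivalenz von
Lorentzinvarianten Feldern, Nuovo Cimento {\bf 22} (1961), 1051--1068.

\bibitem{Robbiano} L.~Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole
des solutions des probl\`emes hyperboliques, Comm. Partial Differential
Equations {\bf 16} (1991), 789--800.

\bibitem{Sanders} K.~Sanders, On the Reeh-Schlieder property in curved
spacetime, Commun. Math. Phys. {\bf 288} (2009), 271--285.

\bibitem{Static} A.~Strohmaier, The Reeh-Schlieder property for the Dirac field
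on static spacetimes, arXiv:math-ph/9911023.

\bibitem{Stroh} A.~Strohmaier, The Reeh-Schlieder property for quantum fields
on stationary spacetimes, Commun. Math. Phys. {\bf 215} (2000), 105--118,
arXiv:math-ph/0002054.

\bibitem{Local} A.~Strohmaier, On the local structure of the Klein-Gordon field
on curved spacetimes, arXiv:math-ph/0008043.

\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, Microlocal analysis of
quantum fields on curved spacetimes: analytic wavefront sets and Reeh-Schlieder
theorems, arXiv:math-ph/0202003.

\bibitem{SW} A.~Strohmaier and E.~Witten, Analytic states in quantum field
theory on curved spacetimes, arXiv:2302.02709.

\bibitem{Tataru} D.~Tataru, Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential
Equations {\bf 20} (1995), 855--884.

\bibitem{Verch} R.~Verch, Antilocality and a Reeh-Schlieder theorem on
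manifolds, Lett. Math. Phys. {\bf 28} (1993), 143--154.

\end{thebibliography}

\end{document}
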